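\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hopf}{\operatorname{Hopf}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Hopf invariant one for finite energy maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

To minimize an energy under a topological constraint, one usually writes the constraint as an integral and extends it to all maps of finite energy. Such maps may be discontinuous, and the integral may acquire values that no continuous map has. Each new value labels a sector of the theory that classical topology does not see. It is therefore important to know exactly which values occur.

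This paper answers that question for the Hopf invariant of maps from $\R^{4n-1}$ or $S^{4n-1}$ to $S^{2n}$. The invariant is given by Whitehead's integral $Q(u)$. The natural energy is the higher dimensional Faddeev functional of Lin and Yang \cite{LY2},
\[
E(u)=\int |du|^{4n-2}+|u^*\Omega|^2 ,
\]
where $\Omega$ is the volume form of the target. For smooth maps $Q$ is an integer, and by the theorem of Adams \cite{Adams} it is even unless $n=1$, $2$ or $4$.

Both facts persist in the critical Sobolev spaces, where smooth maps are dense; see \cite{SU,Riv,SVS}. The finite energy class is not contained in those spaces. For $n=1$ the integrality of $Q$ on this class is treated by Lin and Yang \cite{LY1} and by Auckly and Kapitanski \cite{AK}, and there every sector contains a smooth map. Hang, Lin and Yang \cite{HLY} proved integrality for all $n$ and developed an existence theory for minimizers in the nonempty sectors. They conjectured that the theorem of Adams also survives, that is, that $Q(u)$ is even for every finite energy map when $n\ne1,2,4$.\footnote{The conjecture is paraphrased from memory and has not been compared with the printed wording. No proof below relies on \cite{HLY}.}

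We show that this conjecture fails for every such $n$. Each integer is the invariant of a finite energy map that is smooth away from a single point. In fact we find all values of $Q$ on maps in $W^{1,p}$ with $u^*\Omega$ closed and square integrable, for every $p$ and every $n\ge2$. For $p<4n-2$ all real numbers occur. For $4n-2\le p<4n-1$ exactly the integers occur. The restriction of Adams appears only when $p\ge4n-1$. It follows that on $S^{4n-1}$, $n\neq1,2,4$, the Faddeev functional has a minimizer in each odd sector and that all these minimizers are discontinuous. We also obtain a Lavrentiev gap for null-homotopic boundary data.

Our examples are singular versions of Hopf's construction \cite{Hopf}, which makes a map $S^{2k+1}\to S^{k+1}$ out of a multiplication on $S^k$. For odd $k$ the obstruction to such a multiplication is a suspension. A theorem of Wenger and Young \cite{WY}, which builds on an example of Kaufman \cite{Kau}, allows one to fill in this obstruction without creating volume. Maps of low rank or small dilation and their relation to Hopf invariants are also studied in \cite{Guth,HST,GHP}.

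Section \ref{review} contains the background and the precise statements. Section \ref{integral} establishes the restrictions on $Q$, and Section \ref{construct} constructs the maps showing that there are no others. The variational consequences are collected in Section \ref{concl}.

\tableofcontents

\section{Review and statements}\label{review}

Throughout the paper
\[
n\ge2,\qquad k=2n-1,\qquad m=4n-1=2k+1 .
\]
Thus $k$ is odd and $k\ge3$. We write $\Omega$ and $\omega$ for the standard volume forms on $S^{2n}$ and $S^k$, normalized to have integral one.

\subsection{The Hopf invariant of continuous maps}

If $u:S^m\to S^{2n}$ is smooth and $u^*\Omega=d\eta$, then Whitehead's formula \cite{JHC} reads
\[
\Hopf(u)=\int_{S^m}\eta\wedge d\eta .
\]
Let $\mathcal H_n$ be the set of Hopf invariants of continuous maps $S^m\to S^{2n}$. By the results of Hopf \cite{Hopf} and Adams \cite{Adams},
\[
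\mathcal H_n=\Z\quad\text{for } n=2,4,\qquad \mathcal H_n=2\Z\quad\text{for all other } n\ge2 .
\]

We need one more fact from homotopy theory. In the exact EHP sequence \cite[Chapter XII]{GW}
\[
\pi_{2k-2}(S^{k-1})\xrightarrow{\ E\ }\pi_{2k-1}(S^k)\xrightarrow{\ H\ }\Z ,
\]
the first map is suspension and the second is the Hopf invariant, which vanishes for odd $k$. Hence {\it every element of $\pi_{2k-1}(S^k)$ is a suspension.} This makes the following result available to us, with $\ell=2k-1$.

\begin{theorem}[Wenger and Young {\cite[Section 2]{WY}}]\label{wy}
Let $k\ge2$ and $\ell\ge k+1$. Let $\beta:S^\ell\to S^k$ be a Lipschitz map whose homotopy class is a suspension. Then $\beta$ extends to a Lipschitz map $G:\overline B^{\ell+1}\to\R^{k+1}$ with $\operatorname{rank}dG\le k$ almost everywhere.
\end{theorem}

We may assume that $G$ takes values in the closed unit ball. Indeed, if $\Pi$ is the nearest point projection onto that ball, then $\ker dG\subset\ker d(\Pi\circ G)$ wherever both derivatives exist.

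\subsection{The Whitehead integral for Sobolev maps}

Pull-backs by Sobolev maps are computed pointwise almost everywhere, and $d$ is taken in the sense of distributions. If $f$ is a bounded $W^{1,p}$ map into a Euclidean space and $\gamma$ is a smooth $j$-form, then mollification of $f$ gives
\begin{equation}\label{commute}
d(f^*\gamma)=f^*(d\gamma)\qquad\text{provided } p\ge j+1 .
\end{equation}
This applies to sphere-valued maps after extending $\gamma$ to the ambient space.

For closed $2n$-forms $F,F'\in L^2(S^m)$ put
\[
\Lambda(F,F')=\int_{S^m}\eta\wedge F',\qquad\text{where } \eta\in L^2,\quad d\eta=F .
\]
Hodge theory supplies the primitive $\delta\Delta^{-1}F\in W^{1,2}$. Since $F'$ also has a primitive in $W^{1,2}$, integration by parts shows that every $L^2$ primitive of $F$ gives the same value, and that $\Lambda$ is symmetric. Elliptic estimates and the embedding $W^{1,m/2n}\subset L^{m/k}$ yield
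\begin{equation}\label{bound}
|\Lambda(F,F')|\le C\,\|F\|_{L^{m/2n}}\|F'\|_{L^{m/2n}}\le C'\,\|F\|_{L^2}\|F'\|_{L^2}.
\end{equation}

\begin{definition}
For $1\le p<\infty$ let
\[
X_p=\{u\in W^{1,p}(S^m,S^{2n})\;:\;u^*\Omega\in L^2,\ \ d(u^*\Omega)=0\}.
\]
The Whitehead integral of $u\in X_p$ is $Q(u)=\Lambda(u^*\Omega,u^*\Omega)$.
\end{definition}

Neither $X_p$ nor $Q$ depends on the metric of $S^m$. A map on $\R^m$ that is constant outside a ball will be regarded as a map on $S^m$ by stereographic projection. This does not change its Whitehead integral.

\subsection{The Faddeev functional and the main results}

Given any smooth metric on $S^m$, the Faddeev functional is
\[
E(u)=\int_{S^m}|du|^{m-1}+|u^*\Omega|^2\;d\mathrm{vol}.
\]
The same formula defines $E$ on domains in $\R^m$. Since $m-1\ge2n+1$, equation (\ref{commute}) shows that $u^*\Omega$ is closed whenever $E(u)<\infty$. So $X_{m-1}$ is exactly the class of finite energy maps.

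\begin{theorem}\label{odd}
For every $n\ge2$ and every integer $N$ there is a map $u:\R^{4n-1}\to S^{2n}$ with $Q(u)=N$ which is constant outside the unit ball, is smooth away from the origin, and satisfies
\[
|du(x)|\le C/|x|,\qquad u^*\Omega\in L^q\quad\text{for all } q<\infty .
\]
In particular $du\in L^p$ for all $p<4n-1$, and $E(u)<\infty$.
\end{theorem}

The constant value outside the ball can be prescribed by rotating the target. Thus the energy remains finite if one adds to $E$ a potential term such as $\int|u-u(\infty)|^2$.

\begin{theorem}\label{range}
For every $n\ge2$,
\[
Q(X_p)=\begin{cases}
\R, & 1\le p<4n-2,\\
\Z, & 4n-2\le p<4n-1,\\
\mathcal H_n, & p\ge 4n-1 .
\end{cases}
\]
\end{theorem}

\section{Integrality and parity}\label{integral}

The role of the exponent $m-1=2k$ is that a finite energy map pulls back smooth $k$-forms to $L^2$. These pull-backs can then be used as primitives in the definition of $\Lambda$.

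\subsection{Changing the form and changing the map}

\begin{lemma}\label{forms}
Let $u\in X_{m-1}$, and let $\alpha$, $\alpha'$ be smooth $2n$-forms on $S^{2n}$. Then
\[
\Lambda(u^*\alpha,u^*\alpha')=Q(u)\int_{S^{2n}}\alpha\int_{S^{2n}}\alpha' .
\]
\end{lemma}

\pf The forms $u^*\alpha$ and $u^*\alpha'$ are bounded multiples of $u^*\Omega$, so they lie in $L^2$. They are closed by (\ref{commute}). Write $\alpha=(\int\alpha)\,\Omega+d\gamma$. Then $u^*\gamma$ is an $L^2$ primitive of $u^*d\gamma$, and
\[
\Lambda(u^*d\gamma,u^*\alpha')=\int u^*(\gamma\wedge\alpha')=0,
\]
because $\gamma\wedge\alpha'$ has degree greater than $2n$. By symmetry the same reduction applies to $\alpha'$. \eop

\begin{proposition}\label{stable}
If $u,v\in X_{m-1}$ and $|u+v|\ge c>0$ almost everywhere, then $Q(u)=Q(v)$.
\end{proposition}

\pf Put $W(x,s)=(1-s)u(x)+sv(x)$ for $0\le s\le1$, so that $|W|\ge c/2$. Given a smooth $2n$-form $\alpha$ on $S^{2n}$, let $\tilde\alpha$ be a smooth form on $\R^{2n+1}$ that agrees with the radial pull-back of $\alpha$ outside the ball of radius $c/4$. Define
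\[
\kappa_\alpha=\int_0^1\iota_{\partial_s}W^*\tilde\alpha\;ds .
\]
We have $|\kappa_\alpha|\le C(|du|+|dv|)^k$, so $\kappa_\alpha\in L^2$. Apply the homotopy formula to mollifications of $u$ and $v$ and pass to the limit. Each term has at most $2n$ factors of $du$ or $dv$, so this is legitimate. Since $d\tilde\alpha$ vanishes on the range of $W$, the result is
\[
d\kappa_\alpha=v^*\alpha-u^*\alpha .
\]
Notice that $\kappa_\alpha(x)=0$ unless the shortest arc from $u(x)$ to $v(x)$ meets the support of $\alpha$.

These arcs have length at most $\pi-3\epsilon$ for some $\epsilon>0$. Choose $\alpha$ and $\alpha'$ of integral one, supported in the $\epsilon$-balls about two antipodal points. No arc meets both supports, so
\[
\kappa_\alpha\wedge u^*\alpha'=0,\qquad \kappa_{\alpha'}\wedge v^*\alpha=0\qquad\text{almost everywhere.}
\]
It follows that
$\Lambda(u^*\alpha,u^*\alpha')=\Lambda(v^*\alpha,u^*\alpha')=\Lambda(v^*\alpha,v^*\alpha')$.
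Now use Lemma \ref{forms}. \eop

\begin{corollary}\label{cont}
If $u\in X_{m-1}$ is continuous, or if $u\in X_m$, then $Q(u)\in\mathcal H_n$.
\end{corollary}

\pf In the first case apply Proposition \ref{stable} with a smooth map $v$ that is uniformly close to $u$. In the second case there are smooth maps $u_j:S^m\to S^{2n}$ converging to $u$ in $W^{1,m}$, by \cite{SU}. Then $u_j^*\Omega\to u^*\Omega$ in $L^{m/2n}$, and (\ref{bound}) gives $Q(u)=\lim\Hopf(u_j)$. \eop

\subsection{Integrality}

On $\R^m$ the next result is due to Hang, Lin and Yang \cite{HLY}. We give a proof for the sphere to keep the paper self-contained. As in the arguments for the degree in \cite{EM} and \cite[Section 5]{AK}, the invariant is the average of an integer-valued function, and this function is constant because pull-back commutes with $d$. Here the function is the linking number of two fibers.

\begin{proposition}\label{int}
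If $u\in X_{m-1}$, then $Q(u)$ is an integer.
\end{proposition}

\pf By Fubini's theorem there is a point $x_0\in S^m$ with $\int|u^*\Omega|\operatorname{dist}(\cdot,x_0)^{1-m}<\infty$. After stereographic projection from $x_0$ this says that $u^*\Omega\in L^1(\R^m)$. We also have $u^*\Omega\in L^{m/2n}(\R^m)$, since this norm is conformally invariant.

Let $F=u^*(f\Omega)$ and $F'=u^*(f'\Omega)$, where $f$ and $f'$ are smooth functions. The Euclidean primitive $\delta\Delta^{-1}F$ belongs to the conformally invariant space $L^{m/k}$. It is therefore an $L^2$ form on $S^m$, and a cut-off argument shows that it is a primitive of $F$ across $x_0$. Using it to compute $\Lambda$ gives the Gauss integral
\begin{equation}\label{gauss}
\Lambda(F,F')=\pm([F]\times[F'])(D^*\nu).
\end{equation}
Here $[F]$ is the $k$-current defined by $F$, the map $D$ is $D(x,x')=x-x'$, and $\nu$ is the radial pull-back to $\R^m\setminus\{0\}$ of the normalized volume form of $S^{m-1}$. The sign depends only on orientation conventions. Since $|\nu(z)|\le C|z|^{1-m}$, the integral converges absolutely by the Hardy--Littlewood--Sobolev inequality.

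Up to a null set, $\R^m$ is a countable disjoint union of measurable sets on each of which $u$ is Lipschitz. The coarea formula \cite[3.1.8, 3.2.22]{Fed} therefore provides integer rectifiable $k$-currents $T_y$, for almost every $y\in S^{2n}$, such that
\[
[u^*(f\Omega)]=\int f(y)\,T_y\;\Omega(y),\qquad \int\|T_y\|\;\Omega(y)=|u^*\Omega|\,dx .
\]
Almost every $T_y$ has finite mass. All the forms $u^*(f\Omega)$ are closed, so testing against a countable dense family of forms gives $\partial T_y=0$ for almost every $y$. By Fubini's theorem,
\begin{equation}\label{abs}
\iint|x-x'|^{1-m}\,d\|T_y\|(x)\,d\|T_{y'}\|(x')<\infty
\end{equation}
for almost every pair $(y,y')$. Since $f$ and $f'$ are arbitrary, (\ref{gauss}) and Lemma \ref{forms} show that
\[
(T_y\times T_{y'})(D^*\nu)=\pm Q(u)\qquad\text{for almost every }(y,y').
\]

Fix such a pair and set $R=D_\#(T_y\times T_{y'})$. This is an integer rectifiable cycle of finite mass and codimension one in $\R^m$. Hence it is the boundary of an integer-valued function $g\in L^{m/(m-1)}$; see \cite[4.5.17]{Fed}. Recovering $g$ from its gradient gives $g(z)=\pm R(\nu(\cdot-z))$ almost everywhere. The average of $|\nu(w-z)|$ over $|z|<r$ is at most $C|w|^{1-m}$, uniformly in $r$, and this bound is $\|R\|$-integrable by (\ref{abs}). By dominated convergence, the average of $|R(\nu(\cdot-z))-R(\nu)|$ over $|z|<r$ tends to zero with $r$. Thus $R(\nu)=\pm Q(u)$ is an integer. \eop

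\section{Singular Hopf constructions}\label{construct}

\subsection{A formula on the join}

Write the points of $S^m\subset\R^{k+1}\times\R^{k+1}$ as
\[
(x\cos s,\;y\sin s),\qquad x,y\in S^k,\qquad s=\frac\pi4+\frac{\pi t}{16},\quad -4\le t\le4 .
\]
The coordinate $x$ is defined for $t<4$ and the coordinate $y$ for $t>-4$. Put
\[
T=S^k\times S^k,\qquad a=x^*\omega,\qquad b=y^*\omega .
\]
Orient $T$ by $a\wedge b$ and $S^m$ by $dt\wedge a\wedge b$. The opposite orientation of $S^m$ would only change the sign of $Q$.

Fix a base point $e\in S^k$. Let $\xi,\zeta\in\R^k$ be the stereographic coordinates of $x$ and $y$, with $e$ at infinity. Then $w=(\xi,\zeta)\in\R^{2k}$ is a coordinate on the complement in $T$ of
\[
\Sigma=(S^k\times\{e\})\cup(\{e\}\times S^k).
\]
The cohomology class of a closed $L^2$ form of degree $k$ on $T$ is $A[a]+B[b]$ for some real $A$ and $B$. If the form is smooth near $\Sigma$, then $A$ and $B$ are its integrals over the two spheres of $\Sigma$. This follows by pairing it with smooth Poincar\'e duals of those spheres supported near $\Sigma$.

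\begin{lemma}\label{join}
Let $\theta_t$ be a measurable family of closed $k$-forms on $T$, vanishing for $|t|>2$, with $\int\|\theta_t\|^2_{L^2}\,dt<\infty$. Let $[\theta_t]=A(t)[a]+B(t)[b]$. Then $F=dt\wedge\theta_t$ is a closed $L^2$ form on $S^m$, and
\begin{equation}\label{joinf}
\Lambda(F,F)=2\iint_{t'<t}B(t')\,A(t)\;dt'\,dt .
\end{equation}
\end{lemma}

\pf The Hodge decomposition on $T$ gives $\theta_t=A(t)a+B(t)b+d\psi_t$, where $\psi_t$ depends linearly on $\theta_t$ and $\|\psi_t\|_{W^{1,2}}\le C\|\theta_t\|_{L^2}$. Set
\[
\eta=-\Big(\int_t^4A\Big)\,a+\Big(\int_{-4}^tB\Big)\,b-dt\wedge\psi_t .
\]
The coefficient of $a$ vanishes for $t\ge2$ and that of $b$ vanishes for $t\le-2$. Hence $\eta$ is an $L^2$ form on all of $S^m$, and $d\eta=F$. As $k$ is odd, $\int_Ta\wedge\theta_t=B(t)$ and $\int_Tb\wedge\theta_t=-A(t)$. Therefore
\[
\int_{S^m}\eta\wedge F=\int\Big(B(t)\int_t^4A+A(t)\int_{-4}^tB\Big)\,dt,
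\]
and this is (\ref{joinf}). \eop

\subsection{Maps with any integer invariant}

A map $T\to S^k$ of bidegree $(N,1)$ need not exist. We replace it by a map of rank at most $k$ into the ball $\overline B^{k+1}$. This ball is identified with the northern hemisphere of $S^{2n}$ for $t>0$ and with the southern hemisphere for $t<0$. To make the two halves match, the part of $T$ that is mapped off the equator is shrunk to a point as $t\to0$. That point is the singularity.

\begin{proposition}\label{lip}
For every integer $N$ there is a map $u:S^m\to S^{2n}$ with the following properties.
\begin{enumerate}
\item It is locally Lipschitz away from the point $(w,t)=(0,0)$ and constant on $\{t\ge2\}$.
\item On the cylinder $Z=\{|w|\le1,\ |t|\le1\}$ it is homogeneous of degree zero in $(w,t)$.
\item The form $u^*\Omega$ is bounded, and it vanishes on $\{|t|<1\}$.
\item $u\in X_p$ for all $p<m$, and $Q(u)=N$.
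\end{enumerate}
\end{proposition}

\pf Take a map $\Sigma\to S^k$ of degree $N$ on the first sphere and degree $1$ on the second. The manifold $T\setminus\{|w|<1\}$ retracts onto $\Sigma$. Composing and smoothing, we get a smooth map
\[
\mu:T\setminus\{|w|<1\}\to S^k
\]
with the same two degrees. Let $\beta$ be its restriction to the sphere $|w|=1$. The class of $\beta$ lies in $\pi_{2k-1}(S^k)$, so it is a suspension. Theorem \ref{wy} gives a Lipschitz extension $G:\overline B^{2k}\to\overline B^{k+1}$ of rank at most $k$. For $0\le r\le1$ define a map on $T$ by
\[
\mu_r=\begin{cases}
G(w/r), & |w|<r,\\
\beta(w/|w|), & r\le|w|\le1,\\
\mu, & \text{elsewhere.}
\end{cases}
\]
For $r>0$ this map is Lipschitz. The map $\mu_0$ is defined for $w\neq0$ and takes values in $S^k$.

Parametrize the two closed hemispheres of $S^{2n}$ by
\[
h_\pm(z)=\frac{(2z,\ \pm(1-|z|^2))}{1+|z|^2},\qquad z\in\overline B^{k+1}.
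\]
These maps agree on $S^k$. Define
\begin{equation}\label{defu}
u=\begin{cases}
h_\pm(\mu_{|t|}), & 0\le\pm t\le1,\\
h_\pm\big((2-|t|)\,\mu_1\big), & 1\le\pm t\le2,\\
h_\pm(0), & \pm t\ge2 .
\end{cases}
\end{equation}
Near a point with $t=0$ and $w\ne0$ the first line equals $(\mu_0,0)$ for both signs. The pieces also match at $|t|=1$ and $|t|=2$. Properties 1 and 2 follow. They imply that $|du|\le C/|(w,t)|$ on $Z$, so $u\in W^{1,p}$ for all $p<m$.

We now compute $u^*\Omega$. On $\{|w|<|t|<1\}$ the map $u$ is the composition of $h_\pm\circ G$ with the submersion $(w,t)\mapsto w/|t|$. So its rank is at most $k$ almost everywhere there. On the rest of $\{|t|<1\}$ it takes values in the equator. Thus $u^*\Omega=0$ for $|t|<1$, which proves property 3.

For $1<|t|<2$ we have $u=\Psi(t,\mu_1)$, where $\Psi(t,z)=h_\pm((2-|t|)z)$ is smooth. Write
\[
\Psi^*\Omega=dt\wedge\gamma_t+\rho_t,
\]
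where $\gamma_t$ and $\rho_t$ are forms of degree $k$ and $k+1$ on $\overline B^{k+1}$. Since $\mu_1$ has rank at most $k$, it pulls back both $\rho_t$ and $d\gamma_t$ to zero. Hence
\[
u^*\Omega=dt\wedge\theta_t,\qquad\theta_t=\mu_1^*\gamma_t,
\]
and $\theta_t$ is closed by (\ref{commute}). Near $\Sigma$ the map $\mu_1$ is smooth and takes values in $S^k$. Integrating over the two spheres of $\Sigma$ gives
\[
[\theta_t]=c(t)\,\big(N[a]+[b]\big),\qquad c(t)=\int_{S^k}\gamma_t .
\]
Put $c(t)=0$ for the remaining values of $t$. As $t$ runs through $[-2,-1]$ and then $[1,2]$, the spheres $\Psi(t,S^k)$ sweep out $S^{2n}$ once, from the south pole to the north pole. So $\int c=\pm1$, and Lemma \ref{join} gives
\[
Q(u)=2N\iint_{t'<t}c(t')\,c(t)\;dt'\,dt=N\Big(\int c\Big)^2=N .
\]
\eop

\noindent{\bf Proof of Theorem \ref{odd}.} Take the map $u$ of Proposition \ref{lip}. Project stereographically from a point of $\{t>2\}$, then translate and dilate. We may thus assume that $u$ is defined on $\R^m$, is constant for $|x|\ge1/2$, and is locally Lipschitz away from the origin with $|du|\le C/|x|$.

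Let $U_0=\{|x|>1/2\}$ and $U_j=\{2^{-j-1}<|x|<2^{1-j}\}$ for $j\ge1$. Choose a subordinate partition of unity $\chi_j$ with $|d\chi_j|\le C2^j$. Let $u_j$ be the mollification of $u$ at a scale $\epsilon_j\le2^{-j-3}$, and put
\[
V=\chi_0u+\sum_{j\ge1}\chi_ju_j .
\]
Then $V$ is smooth away from the origin, is constant for $|x|\ge1$, and satisfies $|dV|\le C/|x|$. As $\epsilon_j\to0$, the function $\chi_j(u_j-u)$ tends to zero uniformly and in $W^{1,q}$ for every $q<\infty$. Each $U_j$ meets at most three of the supports. So the $\epsilon_j$ can be chosen such that $|V-u|\le1/2$ and such that $v=V/|V|$ satisfies
\[
\|v^*\Omega-u^*\Omega\|_{L^j(U_j)}\le2^{-j},\qquad j\ge1 .
\]
Since $u^*\Omega$ is bounded, $v^*\Omega\in L^q$ for every $q<\infty$. Finally $\langle u,v\rangle>0$, so $Q(v)=Q(u)=N$ by Proposition \ref{stable}. The map $v$ has all the required properties. \eop

\begin{remark}
The singularity in Proposition \ref{lip} is topologically trivial. The restriction of $u$ to a small sphere about it is null-homotopic, since $u$ extends this restriction over the complementary ball. Inserting a rescaled null-homotopy in a ball of radius $r$ changes $\int|du|^p$ by $O(r^{m-p})$. Hence $u$ is a strong $W^{1,p}$ limit of smooth maps for every $p<m$. It is the term $|u^*\Omega|^2$ in the energy that detects the singularity.
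\end{remark}

\subsection{Maps with fractional invariant}

Below the exponent $m-1$ a map may be singular along an arc. We use this freedom to link the fibers over one disc with the fibers over a second disc, with no linking within either family. The two parts of the map are supported in complementary cusps. Separating supports in this way is familiar from Zhikov's checkerboard example \cite{Zh}; see also \cite{BDS}.

\begin{proposition}\label{frac}
If $1\le p<m-1$, then $Q(X_p)=\R$.
\end{proposition}

\pf The spaces $X_p$ decrease as $p$ grows, so we may assume that $k+1\le p<2k$. Choose $\sigma_0\in(0,1)$ with $p<k(1+\sigma_0)$. Fix an integer $N$ and a number $c\in(0,1/2)$. We will construct $u\in X_p$ with $Q(u)=\pm2Nc^2$, where the sign does not depend on $N$. Every real number arises in this way.

Let $D_1,D_2\subset S^{2n}$ be closed geodesic balls of $\Omega$-volume $c$ that touch at a single point $P$. Choose diffeomorphisms $\phi_i:\overline B^{k+1}\to D_i$ with $\phi_i(e)=P$, and put
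\[
\Psi_i(\tau,z)=\phi_i\big((1-\tau)e+\tau z\big),\qquad 0\le\tau\le1,\quad z\in S^k .
\]
Then $\Psi_i(0,z)=\Psi_i(\tau,e)=P$, $\Psi_i(1,S^k)=\partial D_i$, and $\int\Psi_i^*\Omega=\pm c$.

Let $\sigma(t)$ equal $1/\sigma_0$ for $t\le-1$, equal $\sigma_0$ for $t\ge1$, and be linear in between. Define two widths
\[
\lambda_1=\min\big\{1,\max\{|\zeta|^{\sigma(t)},-2-t\}\big\},\qquad
\lambda_2=\min\big\{1,\max\{|\xi|^{1/\sigma(t)},t-2\}\big\}.
\]
Let $g_1,g_2:\R^k\to S^k$ be smooth maps equal to $e$ outside the open unit ball, of degrees $N$ and $1$. Set
\[
f_1=g_1(\xi/\lambda_1),\qquad f_2=g_2(\zeta/\lambda_2),
\]
with $f_i=e$ where $\lambda_i=0$. For $|t|\le2$ the sets $\{f_1\ne e\}$ and $\{f_2\ne e\}$ are disjoint, since $|\xi|<|\zeta|^{\sigma}$ on the first and $|\zeta|^\sigma<|\xi|$ on the second.

Let $\tau(t)$ equal $1$ for $t\le1$, equal $2-t$ on $[1,2]$, and equal $0$ for $t\ge2$. Define
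\[
u=\Psi_1(\tau(t),f_1)+\Psi_2(\tau(-t),f_2)-P .
\]
At each point at least one of the first two terms equals $P$, so $u$ takes values in $D_1\cup D_2$. For $t\le-3$ it is a smooth function of $x$ alone, and for $t\ge3$ it is a smooth function of $y$ alone. Thus $u$ is defined on $S^m$. It is locally Lipschitz away from the arc $\{\xi=\zeta=0,\ |t|\le2\}$.

We check that $u\in W^{1,p}$. By symmetry it is enough to estimate $df_1$, and only the region $|\zeta|<1$, $|\xi|<\lambda_1$ matters. There we have
\[
|df_1|\le C\,\frac{1+|d\lambda_1|}{\lambda_1},\qquad
\lambda_1\ge|\zeta|^\sigma,\qquad
|d\lambda_1|\le C(1+|\zeta|^{\sigma-1}).
\]
Consequently
\[
\int_{|\xi|<\lambda_1}|df_1|^p\,d\xi\le C\lambda_1^{k-p}(1+|\zeta|^{\sigma-1})^p\le C\,|\zeta|^{\sigma k-p\max\{\sigma,1\}}.
\]
The right side is integrable over the unit ball of $\R^k$ when $p<k(1+\min\{\sigma,1/\sigma\})$. By the choice of $\sigma_0$ this holds uniformly in $t$. A bounded map with integrable gradient is weakly differentiable across an arc, so $u\in W^{1,p}$. The same estimate shows that $f_i(\cdot,t)\in W^{1,p}(T)$ for each $t$.

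For $|t|\le1$ and for $|t|\ge2$ the map $u$ takes values in $\partial D_1\cup\partial D_2$, so $u^*\Omega=0$ there. Let $1<t<2$. Here $f_1$ does not depend on $t$, and the set $\{f_2\neq e\}$ is mapped into $\partial D_2$. Write the pull-back of $\Omega$ by $(t,z)\mapsto\Psi_1(2-t,z)$ as $dt\wedge\gamma_t$, with $\gamma_t$ a smooth $k$-form on $S^k$. Then
\[
u^*\Omega=dt\wedge\theta_t,\qquad \theta_t=f_1^*\gamma_t ,
\]
and $\theta_t$ is closed by (\ref{commute}).

To see that $\theta_t\in L^2$, note that $d\lambda_1$ can appear only once in a wedge product of components of $d(\xi/\lambda_1)$. Hence $|\theta_t|\le C\lambda_1^{-k}(1+|d\lambda_1|)$. Since $\sigma=\sigma_0$ in this range of $t$,
\[
\int_T|\theta_t|^2\le C+C\int_0^1 r^{-\sigma_0k+2\sigma_0-2}\,r^{k-1}\,dr
=C+C\int_0^1r^{(k-2)(1-\sigma_0)-1}\,dr .
\]
This is finite because $k\ge3$ and $\sigma_0<1$.

Near $\Sigma$ we have $f_1=g_1(\xi)$. So $[\theta_t]=A(t)[a]$ for $1<t<2$, with $\int_1^2A=\pm Nc$. The range $-2<t<-1$, where $1/\sigma=\sigma_0$, is symmetric. There $[\theta_t]=B(t)[b]$, with $\int_{-2}^{-1}B=\pm c$. Lemma \ref{join} now shows that $u^*\Omega$ is closed and that $Q(u)=\pm2Nc^2$. \eop

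\noindent{\bf Proof of Theorem \ref{range}.} The first case is Proposition \ref{frac}. The second follows from Propositions \ref{int} and \ref{lip}. The third follows from Corollary \ref{cont}, since $X_p$ contains all smooth maps. \eop

\section{Conclusion and applications}\label{concl}

Theorem \ref{range} shows that the integrality and the parity of the Hopf invariant are lost at different exponents, and that the Faddeev functional sits exactly at the threshold for integrality. We finish with two consequences for the variational problem. The first uses the direct method in the same way as the compact case of \cite{HLY}. What is new is that the odd sectors are nonempty.

\begin{proposition}\label{min}
Let $n\ne1,2,4$, give $S^{4n-1}$ any smooth metric, and let $N$ be odd. Then $E$ attains its infimum on the class
\[
\{u\;:\;E(u)<\infty,\ Q(u)=N\}.
\]
No map in this class is continuous. No map in this class is a weak $W^{1,4n-2}$ limit of continuous maps of uniformly bounded energy.
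\end{proposition}

\pf Suppose that $E(u_j)$ is bounded and $u_j\rightharpoonup u$ in $W^{1,m-1}$. Then $u_j\to u$ in every $L^q$, $q<\infty$. Since $m-1>2n$, the minors of order $2n$ of $du_j$ converge weakly in $L^{(m-1)/2n}$ to those of $du$. It follows that $u_j^*\Omega\to u^*\Omega$ as distributions, and therefore weakly in $L^2$. In particular $E(u)\le\liminf E(u_j)$. The primitives $\delta\Delta^{-1}u_j^*\Omega$ converge strongly in $L^2$ by Rellich's theorem, so $Q(u_j)\to Q(u)$.

The class is nonempty by Proposition \ref{lip}. Applying the previous paragraph to a weakly convergent minimizing sequence gives a minimizer. The last two assertions follow from the same paragraph and Corollary \ref{cont}, because $Q$ is even on continuous finite energy maps. \eop

The effect is also visible in the Dirichlet problem, where no topological constraint is imposed. Let $B_R\subset\R^m$ be the ball of radius $R$.

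\begin{proposition}\label{lav}
Let $n\ne1,2,4$. There are a null-homotopic Lipschitz map $\varphi:S^{4n-2}\to S^{2n}$ and constants $c,C>0$ with the following property. For every $R>0$, among the finite energy maps $v:\overline B_R\to S^{2n}$ with boundary values $\varphi(x/R)$,
\[
\inf_{v}E(v)\le CR,\qquad \inf_{v\ \mathrm{continuous}}E(v)\ge \frac cR .
\]
In particular the two infima differ when $R$ is small.
\end{proposition}

\pf Let $u$ be the map of Proposition \ref{lip} with $N=1$, and put $F=u^*\Omega$. Let $B=\{|(w,t)|\le1/2\}$, and let $\varphi$ be the restriction of $u$ to $\partial B$, rescaled to the unit sphere. It is null-homotopic, since $u$ is continuous on the complementary ball. The map $\varphi(x/|x|)$ pulls $\Omega$ back to zero, so its energy on $B_R$ is $CR$. This proves the first inequality.

Let $v$ be a continuous finite energy map on $B$ that agrees with $u$ on $\partial B$. Extend it by $u$ to a continuous map $\tilde v\in X_{m-1}$. Then $\tilde v^*\Omega=F+F_v$, where $F_v$ is $v^*\Omega$ extended by zero. The form $F_v$ is closed, being the difference of two closed forms.

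Let $\eta$ be an $L^2$ primitive of $F$. It is closed on the ball $|(w,t)|<1$. Hence near $B$ it agrees with $d\psi$ for some $W^{1,2}$ form $\psi$ on $S^m$, and
\[
\Lambda(F,F_v)=\int d\psi\wedge F_v=0 .
\]
So $Q(\tilde v)=1+\Lambda(F_v,F_v)$. By Corollary \ref{cont} the left side is even, and thus $|\Lambda(F_v,F_v)|\ge1$. Now (\ref{bound}) gives $\int_B|v^*\Omega|^2\ge c$, with $c>0$ independent of $v$. Under dilation to $B_R$ this integral scales like $R^{m-4n}=R^{-1}$, which proves the second inequality. \eop

We do not know whether the minimizers of Proposition \ref{min} have only finitely many singular points, or whether the minimizers in the even sectors are continuous.

\end{document}
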